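\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\nS}{\mathfrak{S}^{p,q}}
\newcommand{\nB}{\mathfrak{B}^{p,q}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\renewcommand{\thetrma}{\Alph{trma}}
\title{Two-weighted summation operators for $1<p<q<\infty$:
products of trees and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
For $1<p<q<\infty$ and arbitrary weights, the norm of the summation
operator on a product of any finite number of trees is shown to be
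equivalent to a single Muckenhoupt-type quantity. This also gives a
boundedness criterion for the rectangular Hardy operator in every
dimension. For one tree, the best constant in the upper estimate is found
exactly in an explicit range of exponents, up to a factor $1.45$ for all
$p<q$, and asymptotically as $q\to p$.
\end{abstract}

\section{Introduction}

We begin with the definitions.

All trees below are rooted and have at most countably many vertices. The
vertex set $\V(\T)$ of a tree $(\T,\xi_0)$ is ordered by the rule:
$\eta\le\xi$ if $\eta$ lies on the path from $\xi_0$ to $\xi$. A product
$\A=\T^1\times\dots\times\T^d$ of trees has the vertex set
$\V(\A)=\V(\T^1)\times\dots\times\V(\T^d)$ with the coordinatewise order;
its least element is again called $\xi_0$. We put
$$
[\xi_0,\xi]=\{\eta\in\V(\A):\ \eta\le\xi\},\qquad
\A_\xi=\{\eta\in\V(\A):\ \eta\ge\xi\}.
$$
The $l_p$-norms are taken with respect to the counting measure,
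$p'=p/(p-1)$, $\R_+=[0,\infty)$, and $0\cdot\infty=0$.

Two weights $u,w:\V(\A)\to\R_+$ determine the summation operator
$$
S_{u,w,\A}f(\xi)=w(\xi)\sum_{\eta\le\xi}u(\eta)f(\eta),\qquad \xi\in\V(\A).
$$
Its norm from $l_p(\A)$ to $l_q(\A)$ is written $\nS_{\A,u,w}$. We compare
it with
$$
\nB_{\A,u,w}=\sup_{\xi\in\V(\A)}\|u\|_{l_{p'}([\xi_0,\xi])}\|w\|_{l_q(\A_\xi)}.
$$
Let $C_d=C_d(p,q)$ be the least constant such that
$\nS_{\A,u,w}\le C_d\,\nB_{\A,u,w}$ for all products of $d$ trees and all
weights. Finally, let $\delta=\frac1p-\frac1q$.

\begin{Trm}\label{prod}
Let $1<p<q<\infty$, $d\in\N$, let $\A$ be a product of $d$ trees, and let
$u,w:\V(\A)\to\R_+$ be arbitrary. Then
$$
\nB_{\A,u,w}\le\nS_{\A,u,w}\le(1-2^{-\delta})^{-d}\,\nB_{\A,u,w}.
$$
Moreover, $C_1^d\le C_d\le(1-2^{-\delta})^{1-d}C_1$.
\end{Trm}

For $d=1$, with an unspecified constant, this is the main theorem of
Vasil'eva \cite{vas}; see also the earlier paper of Arcozzi, Rochberg and
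Sawyer \cite{ars}. Products of trees were treated for $p=q=2$ in
\cite{ampvz} ($d=2$), \cite{mpvz} ($d=3$) and \cite{pp} (all $d$). The
criterion there is a testing condition, and one weight has to be of product
form or, in \cite{pp}, to satisfy a more general ``corner'' condition.

\begin{Cor}\label{cont}
Let $1<p<q<\infty$, $d\in\N$, and let $u,w:(0,\infty)^d\to\R_+$ be
measurable. Put
$$
If(x)=w(x)\int_0^{x_1}\!\!\dots\int_0^{x_d}u(y)f(y)\,dy,\qquad
B=\sup_x\|u\|_{L_{p'}(\{y\le x\})}\|w\|_{L_q(\{y\ge x\})}.
$$
Then $B\le\|I\|_{L_p\to L_q}\le(1-2^{-\delta})^{-d}B$.
\end{Cor}

For $d=2$, Sawyer \cite{saw} characterized the boundedness of $I$ by three
conditions, and Stepanov and Ushakova \cite{su} showed that $B<\infty$ alone
suffices if $p<q$. For $d\ge3$, the earlier criteria known to us need extra
hypotheses, such as factorizability of a weight; see \cite[\S\S1, 4]{su}.

\smallskip

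We turn to the value of $C_1$. For $t>1$ let
$\psi_t(\theta)=1-\theta^t-(1-\theta)^t$, and put
$$
K=K_{p,q}=\sup_{0<\theta\le1/2}\frac{\psi_{p'}(\theta)}{\psi_{p'/q'}(\theta)},
\qquad
k=k_{p,q}=\left[\frac{\Gamma\bigl(\frac1\delta\bigr)}
{\Gamma\bigl(\frac1{p\delta}\bigr)\Gamma\bigl(\frac1{q'\delta}\bigr)}\right]^\delta .
$$
The ratio defining $K$ tends to $q'$ as $\theta\to0$, so $q'\le K<\infty$.

\begin{Trm}\label{sharp}
Let $1<p<q<\infty$. Then
\begin{equation}\label{two}
\max\{k,\,K^{1/p'}\}\le C_1\le (K/q')^{1/p'}k\le q^{1/q}K^{1/p'}.
\end{equation}
The following assertions are equivalent:
\begin{itemize}
\item[\rm(a)] $C_1=k$;
\item[\rm(b)] $K=q'$;
\item[\rm(c)] $p'\ge2q'$ and $1-2^{1-p'}\le q'(1-2^{1-p'/q'})$.
\end{itemize}
If $p\le3/2$, they hold if and only if $q\ge p/(2-p)$.
\end{Trm}

For example, $C_1(4/3,2)=3^{1/4}$. Since $q^{1/q}<1.45$, the bounds in
(\ref{two}) never differ by more than this factor.

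The number $k$ is the best constant for the half-line (Bennett \cite{ben},
Manakov \cite{man}) and for chains, that is, trees without branching (Liao
\cite{liao}). So (c) describes all exponents for which branching does not
increase the constant. Those results, like ours, rest on the inequality of
Bliss \cite{bliss}. Ba\~nuelos and Os\k{e}kowski used the same inequality to
obtain a sharp Carleson embedding theorem on trees (see the account in
\cite[\S1]{kan}); their hypothesis is a Carleson-type condition and not a
bound on $\nB_{\A,u,w}$.

As $q\to p$, the constant $k$ stays bounded, whereas $C_1$ does not.

\begin{Trm}\label{asym}
Let $1<p<\infty$ and $H(\theta)=-\theta\ln\theta-(1-\theta)\ln(1-\theta)$. Then
$$
\lim_{q\to p+0}(q-p)\,C_1(p,q)^{p'}
=p(p-1)\max_{0<\theta\le1/2}\frac{\psi_{p'}(\theta)}{H(\theta)}.
$$
In particular, $C_1(2,q)\sim((q-2)\ln2)^{-1/2}$ as $q\to2+0$.
\end{Trm}

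By Theorems \ref{prod} and \ref{asym}, the order of growth of $C_d$ as
$q\to p$ lies between $(q-p)^{-d/p'}$ and $(q-p)^{-d+1/p}$. We do not
determine this order for $d\ge2$, nor the exact value of $C_1$ when (c)
fails.

\section{Proof of Theorem \ref{prod}}

In upper estimates it is enough to treat finite trees and positive weights.
Indeed, each tree is an increasing union of finite subtrees containing the
root. Restriction to these subtrees does not increase $\nB_{\A,u,w}$, and
the norms of the restricted operators tend to $\nS_{\A,u,w}$ by monotone
convergence. For finite trees both quantities are continuous in $u$ and $w$.

The next lemma adapts to trees the mass-halving argument of Christ and
Kiselev \cite{ck}, a multi-parameter form of which is given in \cite{bk}.
In those papers one truncates an operator that is already bounded; here
only its rectangular blocks are assumed to be bounded. A similar induction
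on the number of coordinates was used for Zarankiewicz's problem in
\cite{bcstt}. For a function $a$ and a set $U$ we write
$a(U)=\sum_{\xi\in U}a(\xi)$.

\begin{Lem}\label{half}
Let $1<p<q<\infty$, let $(\T,\xi_0)$ be a finite tree, $V=\V(\T)$,
$a,b:V\to\R_+$, and let $\lambda(\eta,\xi)\ge0$ be given for $\eta\le\xi$.
Suppose that
\begin{equation}\label{block}
\sum_{\eta\in U}\sum_{\xi\in W}\lambda(\eta,\xi)\le a(U)^{1/p}b(W)^{1/q'}
\end{equation}
whenever $U\subset[\xi_0,\zeta]$ and $W\subset\T_\zeta$ for some
$\zeta\in V$. Then
$$
\sum_{\eta\le\xi}\lambda(\eta,\xi)\le N\,a(V)^{1/p}b(V)^{1/q'},
\qquad N=(1-2^{-\delta})^{-1}.
$$
\end{Lem}

\begin{proof}
We use induction on the number of vertices. If there is only one vertex, or
if $b(V)=0$, the assertion follows from (\ref{block}). Otherwise let $\zeta$
be maximal among the vertices with $b(\T_\zeta)>b(V)/2$. Deleting $\zeta$
splits $\T$ into trees with vertex sets $V_1,\dots,V_n$. Each $V_i$ is
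either $V\setminus\T_\zeta$ or $\T_\eta$ for a child $\eta$ of $\zeta$, so
$b(V_i)\le b(V)/2$. These trees, rooted at their least vertices, inherit
(\ref{block}).

If $\eta\le\xi$, then either $\eta\le\zeta\le\xi$, or $\eta$ and $\xi$ lie
in the same $V_i$. We apply (\ref{block}) to the pairs of the first kind and
the induction hypothesis to the others. Since
$\frac1{q'}=\frac1{p'}+\delta$, H\"older's inequality gives
\begin{align*}
\sum_{\eta\le\xi}\lambda(\eta,\xi)
&\le a(V)^{1/p}b(V)^{1/q'}
+N\Bigl(\frac{b(V)}2\Bigr)^{\delta}\sum_{i=1}^na(V_i)^{1/p}b(V_i)^{1/p'}\\
&\le(1+2^{-\delta}N)\,a(V)^{1/p}b(V)^{1/q'}.
\end{align*}
It remains to note that $1+2^{-\delta}N=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
The test functions $u^{p'-1}\chi_{[\xi_0,\xi]}$ give
$\nB_{\A,u,w}\le\nS_{\A,u,w}$.

We regard a point as a product of no trees, so that $C_0=1$, and prove by
induction that
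\begin{equation}\label{step}
C_d\le NC_{d-1}<\infty,\qquad d\ge1.
\end{equation}
Let $\A=\T\times\D$ be finite, where $\T$ is a tree and $\D$ is a product of
$d-1$ trees, and let $\nB_{\A,u,w}=1$. Take $f,h:\V(\A)\to\R_+$. With
unprimed letters for vertices of $\T$ and primed ones for those of $\D$, put
$$
a(\eta)=\sum_{\eta'}f(\eta,\eta')^p,\qquad b(\xi)=\sum_{\xi'}h(\xi,\xi')^{q'},
$$
$$
\lambda(\eta,\xi)=C_{d-1}^{-1}\sum_{\eta'\le\xi'}(uf)(\eta,\eta')\,(wh)(\xi,\xi').
$$
To check (\ref{block}), fix $\zeta$, $U$, $W$ as in the lemma and define
functions on $\V(\D)$ by
\begin{align*}
\hat u(\eta')&=\|u(\cdot,\eta')\|_{l_{p'}(U)},&
\hat f(\eta')&=\|f(\cdot,\eta')\|_{l_p(U)},\\
\hat w(\xi')&=\|w(\cdot,\xi')\|_{l_q(W)},&
\hat h(\xi')&=\|h(\cdot,\xi')\|_{l_{q'}(W)}.
\end{align*}
For each $\zeta'\in\V(\D)$, all elements of $U\times\{\eta'\le\zeta'\}$ are
$\le(\zeta,\zeta')$, and all elements of $W\times\D_{\zeta'}$ are
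$\ge(\zeta,\zeta')$. Hence $\nB_{\D,\hat u,\hat w}\le1$. By H\"older's
inequality and the definition of $C_{d-1}$,
$$
\sum_{\eta\in U}\sum_{\xi\in W}\lambda(\eta,\xi)
\le C_{d-1}^{-1}\sum_{\eta'\le\xi'}(\hat u\hat f)(\eta')(\hat w\hat h)(\xi')
\le\|\hat f\|_{l_p(\D)}\|\hat h\|_{l_{q'}(\D)},
$$
which is (\ref{block}). Lemma \ref{half} now yields
$$
\sum_{\V(\A)}h\cdot S_{u,w,\A}f\le NC_{d-1}\|f\|_{l_p(\A)}\|h\|_{l_{q'}(\A)}.
$$
By duality we obtain (\ref{step}), and with it both upper estimates.

Finally, let $u$ and $w$ be tensor products of weights $u_i$, $w_i$ on finite
trees $\T^i$. Then $\nB_{\A,u,w}=\prod_i\nB_{\T^i,u_i,w_i}$, and testing on
tensor products gives $\nS_{\A,u,w}\ge\prod_i\nS_{\T^i,u_i,w_i}$. Thus
$C_d\ge C_1^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cont}]
The lower estimate follows by testing on functions $f\ge0$ supported in
$\{y\le x\}$. For the upper one we may assume, by monotone convergence, that
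$u$ and $w$ are bounded. Fix $n\in\N$. For $j\in\N^d$ let
$$
Q_j=2^{-n}\prod_{l=1}^d(j_l-1,j_l],\qquad Q_j^+=2^{-n}\prod_{l=1}^d(j_l,j_l+1],
$$
and put $\hat u(j)=\|u\|_{L_{p'}(Q_j)}$, $\hat w(j)=\|w\|_{L_q(Q_j^+)}$.
Taking $x=2^{-n}j$ in the definition of $B$, we see that
$\nB_{\N^d,\hat u,\hat w}\le B$. Let
$\Omega_n=\bigcup_{i\le j}Q_i\times Q_j^+$. For $f,h\ge0$, H\"older's
inequality on each cube and Theorem \ref{prod} give
$$
\iint_{\Omega_n}(uf)(y)\,(wh)(x)\,dy\,dx\le N^dB\,\|f\|_{L_p}\|h\|_{L_{q'}}.
$$
As $n\to\infty$, the sets $\Omega_n$ increase to
$\{(y,x):\ y_l<x_l,\ 1\le l\le d\}$, and the assertion follows by duality.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

From now on we write
$$
r=p',\qquad s=q',\qquad \gamma=\frac rs=1+r\delta,\qquad
\beta=\frac rq=r-\gamma=\gamma(s-1).
$$
We need the inequality of Bliss for the exponents $s<r$. Since
$k_{q',p'}=k_{p,q}$, it reads as follows.

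\begin{trma}\label{bl}
{\rm (see \cite{bliss}, and also \cite[\S3]{liao}).} Let
$\varphi\in L_s(0,\infty)$, $\varphi\ge0$, and $F(x)=\int_0^x\varphi$. Then
$$
\beta\int_0^\infty F(x)^rx^{-\beta-1}\,dx\le k^r\|\varphi\|_{L_s}^r,
$$
with equality for $\varphi(x)=(1+x^{\gamma-1})^{-\gamma/(\gamma-1)}$.
\end{trma}

If $\varphi$ is bounded and integrable, as the extremal function is, then
integration by parts turns the left-hand side into
$\int_0^\infty x^{-\beta}\,d(F^r)$.

For $\mathbf x=(x_0,\dots,x_n)\in\R_+^{n+1}$, $n\ge0$, and $t>1$, put
$$
|\mathbf x|=\sum_{i=0}^nx_i,\qquad
\Delta_t(\mathbf x)=|\mathbf x|^t-\sum_{i=1}^nx_i^t
$$
(the index $0$ is absent from the last sum). The function $\Delta_t$ is
non-negative and non-decreasing in each variable.

\begin{Lem}\label{split}
$\Delta_r(\mathbf x)\le K|\mathbf x|^\beta\Delta_\gamma(\mathbf x)$ for all
$\mathbf x\in\R_+^{n+1}$.
\end{Lem}

\begin{proof}
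Let $y_0=0$ and $y_j=x_1+\dots+x_j$. Then
$$
\Delta_t(\mathbf x)=(|\mathbf x|^t-y_n^t)+\sum_{j=1}^n(y_j^t-y_{j-1}^t-x_j^t),
$$
and all brackets are non-negative. By the definition of $K$,
$$
y_j^r-y_{j-1}^r-x_j^r\le Ky_j^\beta(y_j^\gamma-y_{j-1}^\gamma-x_j^\gamma).
$$
Also,
$|\mathbf x|^r-y_n^r=s\int_{y_n}^{|\mathbf x|}y^\beta\,d(y^\gamma)
\le s|\mathbf x|^\beta(|\mathbf x|^\gamma-y_n^\gamma)$.
We add these inequalities and use $y_j\le|\mathbf x|$ and $s\le K$.
\end{proof}

\begin{Lem}\label{region}
Assertions {\rm(b)} and {\rm(c)} are equivalent. If $r\ge3$, they are
equivalent to $\gamma\ge2$.
\end{Lem}

\begin{proof}
Let $\omega=\psi_\gamma/\gamma-\psi_r/r$. Then (b) says that $\omega\ge0$ on
$[0,\frac12]$, and (c) says that $\gamma\ge2$ and $\omega(\frac12)\ge0$. We
have $\psi_t(\theta)/t=\theta-\theta^t/t+O(\theta^2)$ as $\theta\to0$. If
$\gamma<2$, this gives $\omega(\theta)\sim-\theta^\gamma/\gamma$. Hence (b)
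implies (c). In the rest of the proof $\gamma\ge2$.

\smallskip
{\it The case $r\ge3$.} For fixed $\theta\in(0,\frac12]$ the function
$t\mapsto\psi_t(\theta)$ is concave. The difference
$\psi_t(\theta)-t\theta(1-\theta)$ vanishes at $t=2$ and $t=3$, so it is
non-positive at $t=r$. Thus $c:=\psi_r(\theta)/r\le\psi_2(\theta)/2$. The
concave function $\psi_t(\theta)-ct$ is then non-negative at $t=2$ and
$t=r$, hence at $t=\gamma$. So (b) holds.

\smallskip
{\it The case $r<3$.} Let $a=\gamma-1$ and $b=r-1$, so that $1\le a<b<2$.
With $z=1-2\theta$,
$$
\omega'(\theta)=(1-\theta)^a-\theta^a-(1-\theta)^b+\theta^b
=\sum_{j\ \rm odd}c_jz^j,\qquad
c_j=2^{1-a}\binom aj-2^{1-b}\binom bj .
$$
The series converges absolutely at $z=1$, and $\sum c_j=\omega'(0)=0$. Put
$A_j=2^{1-a}|\binom aj|$ and $B_j=2^{1-b}|\binom bj|$. For odd $j\ge3$ both
binomial coefficients are non-positive, so $c_j=B_j-A_j$. For $j\ge2$ we have
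$A_{j+1}=\frac{j-a}{j+1}A_j$ and $B_{j+1}=\frac{j-b}{j+1}B_j$. Therefore, once
a term of the sequence $c_3,c_5,\dots$ is non-positive, so are all later
terms.

For odd $j$ let $\sigma_j=c_1+c_3+\dots+c_j$. If $\sigma_j\ge0$, then
$\sigma_{j+2}\ge0$. This is clear if $c_{j+2}>0$, and otherwise
$\sigma_{j+2}=-c_{j+4}-c_{j+6}-\dots\ge0$. Now
$$
\omega'(\theta)=(1-z^2)\sum_{j\ \rm odd}\sigma_jz^j,\qquad 0<z<1 .
$$
Either all $\sigma_j$ are negative, or there is a first $m$ with
$\sigma_m\ge0$, and then $z^{-m}\sum\sigma_jz^j$ is non-decreasing in $z$. In
both cases there is $\theta_*\in[0,\frac12]$ such that $\omega'\ge0$ on
$(0,\theta_*)$ and $\omega'\le0$ on $(\theta_*,\frac12)$. Since
$\omega(0)=0$, the inequality $\omega(\frac12)\ge0$ implies (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
{\it Step 1: the dual form.} Let $(\A,\xi_0)$ be a finite tree. For
$g:\V(\A)\to\R_+$ put
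$$
M(\xi)=\sum_{\eta\ge\xi}w(\eta)^q,\qquad
G(\xi)=\sum_{\eta\ge\xi}g(\eta)w(\eta)^q,\qquad
\nu(\xi)=\sum_{\eta\ge\xi}g(\eta)^sw(\eta)^q .
$$
We consider only weights with $M>0$. Applying the adjoint of $S_{u,w,\A}$ to
$gw^{q-1}$, we see that $(\nS_{\A,u,w})^r$ is the least $C$ such that
\begin{equation}\label{dual}
\Sigma(g):=\sum_\xi u(\xi)^rG(\xi)^r\le C\,\nu(\xi_0)^\gamma
\quad\text{for all }g.
\end{equation}
If $\eta_1,\dots,\eta_n$ are the children of $\xi$, let
$$
\mathbf G_\xi=\bigl(g(\xi)w(\xi)^q,\,G(\eta_1),\dots,G(\eta_n)\bigr).
$$
Then $|\mathbf G_\xi|=G(\xi)$, and by telescoping
\begin{equation}\label{tel}
\sum_{\xi\ge\zeta}\Delta_t(\mathbf G_\xi)=G(\zeta)^t,\qquad \zeta\in\V(\A),\ t>1 .
\end{equation}
The condition $\nB_{\A,u,w}\le1$ means that
$\sum_{\zeta\le\xi}u(\zeta)^r\le M(\xi)^{-\beta}$ for all $\xi$. Under this
condition, (\ref{tel}) with $t=r$ gives
\begin{equation}\label{parts}
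\Sigma(g)=\sum_\xi\Delta_r(\mathbf G_\xi)\sum_{\zeta\le\xi}u(\zeta)^r
\le\sum_\xi M(\xi)^{-\beta}\Delta_r(\mathbf G_\xi)=:J(g).
\end{equation}
On the other hand, $M^{-\beta}$ is non-decreasing on $\A$. So for any $w$
there is a weight $u$ with $\sum_{\zeta\le\xi}u(\zeta)^r=M(\xi)^{-\beta}$ for
all $\xi$, and then (\ref{parts}) is an equality. Consequently,
\begin{equation}\label{var}
C_1^r=\sup\frac{J(g)}{\nu(\xi_0)^\gamma},
\end{equation}
where the supremum is over all finite trees, all $w$ with $M>0$, and all $g$
with $\nu(\xi_0)>0$.

\smallskip
{\it Step 2: the upper estimates.} By Lemma \ref{split},
\begin{equation}\label{layer}
J(g)\le K\sum_\xi\Bigl(\frac{G(\xi)}{M(\xi)}\Bigr)^\beta\Delta_\gamma(\mathbf G_\xi)
=K\int_0^\infty\sum_{\xi\in E_\tau}\Delta_\gamma(\mathbf G_\xi)\,d(\tau^\beta),
\end{equation}
where $E_\tau=\{\xi:\ G(\xi)>\tau M(\xi)\}$. Let $\varphi$ be the
non-increasing rearrangement of $g$ with respect to the measure $w^q$,
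extended by zero to $(0,\infty)$, and let $F(x)=\int_0^x\varphi$.

Suppose that $E_\tau\ne\varnothing$. Let $\zeta_j$ be the minimal vertices
of $E_\tau$, and let $m=\sum_jM(\zeta_j)$. The sets $\A_{\zeta_j}$ are
disjoint, so $\tau m<\sum_jG(\zeta_j)\le F(m)$. Since $F(x)/x$ does not
increase, it exceeds $\tau$ on $(0,m]$. By (\ref{tel}),
$$
\sum_{\xi\in E_\tau}\Delta_\gamma(\mathbf G_\xi)\le\sum_jG(\zeta_j)^\gamma
\le F(m)^\gamma\le\int_{\{x:\,F(x)>\tau x\}}d(F^\gamma).
$$
We insert this into (\ref{layer}) and apply Fubini's theorem and
Theorem~\ref{bl}:
$$
J(g)\le K\int_0^\infty\Bigl(\frac{F(x)}x\Bigr)^\beta d(F^\gamma)
=\frac Ks\int_0^\infty x^{-\beta}\,d(F^r)\le\frac Ks\,k^r\nu(\xi_0)^\gamma .
$$
This is the second inequality in (\ref{two}).

The third one is the classical bound $k^r\le sq^\beta$, whose proof we
recall. For any $\varphi\ge0$, H\"older's inequality gives
$F(x)^r\le(qx^{1/q})^\beta\bigl(\int_0^x\varphi(y)^sy^{1/q}dy\bigr)^\gamma$.
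Since $\beta\int_y^\infty x^{-\beta/s-1}dx=sy^{-\gamma/q}$, Minkowski's
inequality bounds the left-hand side in Theorem~\ref{bl} by
$sq^\beta\|\varphi\|_{L_s}^r$. It remains to take the extremal $\varphi$.

\smallskip
{\it Step 3: a self-similar tree.} Fix $\theta\in(0,\frac12]$, $m>0$, $c>0$
and $n\in\N$. On the complete binary tree of height $n$, let $M$ equal $m$
at the root, and let it equal $\theta M(\xi)$ and $(1-\theta)M(\xi)$ at the
two children of $\xi$. This corresponds to a weight $w$ supported on the
leaves. Let $g\equiv c$. A vertex $\xi$ other than a leaf contributes
$c^rM(\xi)^\gamma\psi_r(\theta)$ to $J(g)$, and the sum of $M(\xi)^\gamma$
over the $j$th level is $m^\gamma(1-\psi_\gamma(\theta))^j$. Hence
\begin{equation}\label{self}
J(g)\ge c^rm^\gamma L_{\theta,n},\qquad
L_{\theta,n}=\psi_r(\theta)\sum_{j=0}^{n-1}(1-\psi_\gamma(\theta))^j .
\end{equation}
Here $\nu(\xi_0)^\gamma=c^rm^\gamma$ and $\sup_{\theta,n}L_{\theta,n}=K$. By
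(\ref{var}), $C_1^r\ge K$.

\smallskip
{\it Step 4: attaching this tree to a chain.} Now let $\varphi$ be the
extremal function of Theorem~\ref{bl}, and let $F(x)=\int_0^x\varphi$. Take
numbers $x_0>x_1>\dots>x_l=m>0$ and a chain $\xi_0<\dots<\xi_l$. For $i<l$
put $w(\xi_i)^q=x_i-x_{i+1}$, and let $g(\xi_i)$ be the mean value of
$\varphi$ on $[x_{i+1},x_i]$. Let $\xi_l$ be the root of the tree from
Step~3, with $c=F(m)/m$. Then $M(\xi_i)=x_i$ and $G(\xi_i)=F(x_i)$, and
$\nu(\xi_0)\le\|\varphi\|_{L_s}^s$ by Jensen's inequality. From (\ref{var})
and (\ref{self}) we get
$$
C_1^r\|\varphi\|_{L_s}^r\ge
\sum_{i=0}^{l-1}x_i^{-\beta}\bigl(F(x_i)^r-F(x_{i+1})^r\bigr)
+L_{\theta,n}\,m^{-\beta}F(m)^r .
$$
Keeping $m$ fixed, we refine the partition, let $x_0\to\infty$, and take the
supremum over $\theta$ and $n$. By the equality case of Theorem~\ref{bl},
$$
(C_1^r-k^r)\|\varphi\|_{L_s}^r\ge Km^{-\beta}F(m)^r-\int_0^mx^{-\beta}\,d(F^r).
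$$
Since $\varphi(x)\to1$ as $x\to0$, the right-hand side is
$(K-s+o(1))m^\gamma$ as $m\to0$. Therefore $C_1\ge k$, and $C_1>k$ if $K>s$.

\smallskip
We have proved (\ref{two}) and the implication (a)$\Rightarrow$(b). The
converse implication follows from (\ref{two}). The remaining assertions
follow from Lemma~\ref{region}, because $r\ge3$ means $p\le3/2$, and for
such $p$ the inequality $\gamma\ge2$ means $q\ge p/(2-p)$.
\end{proof}

\section{Proof of Theorem \ref{asym}}

We keep the notation of the previous section. The next estimate allows us
to remove the factor $q^{1/q}$ from (\ref{two}) in the limit.

\begin{Lem}\label{add}
Let $1<p<q<\infty$, $t>0$ and $\Lambda=\frac{(1+t)^s-1}{st}$. Then
$C_1^r\le\Lambda K+\gamma/t$.
\end{Lem}

\begin{proof}
In (\ref{var}) we may assume that $w>0$, $g>0$ and $\nu(\xi_0)=1$. Fix a
vertex $\xi$ with children $\eta_1,\dots,\eta_n$, and split $\A_\xi$ into
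$W_0=\{\xi\}$ and $W_i=\A_{\eta_i}$, $1\le i\le n$. Let $M_i$, $G_i$, $\nu_i$
be the sums of $w^q$, $gw^q$, $g^sw^q$ over $W_i$. Put
$$
e(\xi)=G(\xi)^sM(\xi)^{1-s},\quad e_i=G_i^sM_i^{1-s},\quad
y_i=e(\xi)\frac{G_i}{G(\xi)},\quad m_i=e(\xi)\frac{M_i}{M(\xi)},
$$
and let $\mathbf e_\xi$, $\mathbf y_\xi$, $\boldsymbol\nu_\xi$ be the vectors
with entries $e_i$, $y_i$, $\nu_i$, $0\le i\le n$. By H\"older's inequality,
\begin{equation}\label{hold}
e_i\le\nu_i,\qquad e(\xi)\le|\mathbf e_\xi|\le1 .
\end{equation}

Since $y_i=e_i^{1/s}m_i^{1-1/s}$, Young's inequality gives
$s\rho y_i\le\rho^se_i+(s-1)m_i$ for every $\rho>0$. Taking $\rho=1$ and
$\rho=1+t$, we find that
\begin{equation}\label{young}
z_i:=e_i+(s-1)m_i-sy_i\ge0,\qquad y_i\le\Lambda e_i+\frac{z_i}{st}.
\end{equation}
Note that $\sum_{i=0}^nz_i=|\mathbf e_\xi|-e(\xi)$.

The function $\Psi(\mathbf x)=|\mathbf x|^{1-r}\Delta_r(\mathbf x)$ is
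homogeneous of degree one. With $\theta_i=x_i/|\mathbf x|$, its partial
derivatives are
$$
\partial_0\Psi=1+(r-1)\sum_{j=1}^n\theta_j^r,\qquad
\partial_i\Psi=\partial_0\Psi-r\theta_i^{r-1},\quad 1\le i\le n .
$$
They all lie in $[0,r]$, because $r\theta^{r-1}\le1+(r-1)\theta^r$. Hence
(\ref{young}) implies
$$
\Psi(\mathbf y_\xi)\le\Lambda\Psi(\mathbf e_\xi)
+\frac\gamma t\bigl(|\mathbf e_\xi|-e(\xi)\bigr).
$$
By (\ref{hold}), Lemma~\ref{split} and the monotonicity of $\Delta_\gamma$,
$$
e(\xi)^{\gamma-1}\Psi(\mathbf e_\xi)\le|\mathbf e_\xi|^{-\beta}\Delta_r(\mathbf e_\xi)
\le K\Delta_\gamma(\mathbf e_\xi)\le K\Delta_\gamma(\boldsymbol\nu_\xi).
$$
Since $e(\xi)^\gamma=G(\xi)^rM(\xi)^{-\beta}$ and $e(\xi)\le1$, it follows that
$$
M(\xi)^{-\beta}\Delta_r(\mathbf G_\xi)=e(\xi)^{\gamma-1}\Psi(\mathbf y_\xi)
\le\Lambda K\Delta_\gamma(\boldsymbol\nu_\xi)
+\frac\gamma t\bigl(|\mathbf e_\xi|-e(\xi)\bigr).
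$$
When we sum over $\xi$, both terms on the right telescope:
$$
\sum_\xi\Delta_\gamma(\boldsymbol\nu_\xi)=\nu(\xi_0)^\gamma=1,\qquad
\sum_\xi\bigl(|\mathbf e_\xi|-e(\xi)\bigr)=\sum_\xi g(\xi)^sw(\xi)^q-e(\xi_0)\le1 .
$$
Thus $J(g)\le\Lambda K+\gamma/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Let $p$ be fixed and $q\to p+0$. Then $s\to r$ and
$$
\varepsilon:=\gamma-1=r\delta\sim\frac{q-p}{p(p-1)}.
$$
The ratio $\psi_r/H$ is positive and continuous on $(0,\frac12]$ and tends
to zero at the origin. So it attains a maximum $\varkappa>0$. Choose
$\theta_0>0$ smaller than a maximum point and such that
$r/\ln(1/\theta_0)<\varkappa$. On $[\theta_0,\frac12]$ we have
$\psi_{1+\varepsilon}/\varepsilon\to H$ uniformly. For $\theta\le\theta_0$ we
have $\psi_r(\theta)\le r\theta$ and
$\psi_{1+\varepsilon}(\theta)\ge\theta(1-\theta_0^\varepsilon)$, whence
$$
\sup_{0<\theta\le\theta_0}\frac{\varepsilon\,\psi_r(\theta)}{\psi_{1+\varepsilon}(\theta)}
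\le\frac{r\varepsilon}{1-\theta_0^\varepsilon}\longrightarrow
\frac r{\ln(1/\theta_0)}<\varkappa .
$$
Therefore $\varepsilon K\to\varkappa$. Theorem~\ref{sharp} and
Lemma~\ref{add} with $t=\sqrt\varepsilon$ give
$$
\varepsilon K\le\varepsilon C_1^r\le(1+o(1))\,\varepsilon K+\gamma\sqrt\varepsilon .
$$
Hence $\varepsilon C_1^r\to\varkappa$, which is the first assertion.

Let $p=2$ and $z=1-2\theta$. Then
$$
H(\theta)=\ln2-\sum_{j=1}^\infty\frac{z^{2j}}{2j(2j-1)}\ge(1-z^2)\ln2
=2\psi_2(\theta)\ln2,
$$
with equality at $\theta=\frac12$. So $\varkappa=1/(2\ln2)$, and the second
assertion follows.
\end{proof}

\end{document}
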